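\documentclass[a4paper,11pt]{article}

\usepackage[T1]{fontenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{titlesec,enumerate}
\usepackage[all]{xy}
\usepackage{hyperref}

\titleformat{\section}[block]{\scshape\filcenter\Large}{\thesection.}{.5em}{}
\titleformat{\subsection}[block]{\bfseries\filcenter\large}{\thesubsection.}{.5em}{}
\titleformat{\subsubsection}[runin]{\bfseries}{\thesubsubsection.}{.5em}{}[.]
\titlespacing{\subsubsection}{0pt}{10pt}{.5em}

\newtheoremstyle{numbered}{\topsep}{\topsep}{\itshape}{0pt}{\bfseries}{.}{.5em}%
  {\thmnumber{#2.\hspace{.5em}}\thmname{#1}\thmnote{ (#3)}}
\theoremstyle{numbered}
\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{proposition}[subsubsection]{Proposition}
\newtheorem{lemma}[subsubsection]{Lemma}

\renewcommand{\P}{\mathbf{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\dfl}{\Rightarrow}
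\newcommand{\tfl}{\Rrightarrow}
\newcommand{\edge}[1]{\mathrel{\overset{#1}{\text{---}}}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\DeclareMathOperator{\Knuth}{Knuth}
\DeclareMathOperator{\Min}{Min}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\sh}{sh}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tors}{tors}
\DeclareMathOperator{\wt}{wt}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\Large MINIMAL COHERENT PRESENTATIONS OF\\[5pt] PLACTIC MONOIDS OF TYPE A}

\bigskip\hrule height 1.5pt\bigskip

\begin{minipage}{14cm}\small
\noindent\textbf{Abstract --}
We determine the least number of syzygies needed to present the plactic monoid of rank~$n$ coherently. Knuth's presentation becomes coherent after adjunction of one explicit $3$-cell for each Young tableau of shape $(2,2)$, $(3,1,1)$ or $(3,2,1)$, and no coherent presentation, on any set of generators, has fewer $3$-cells. The optimal number is a polynomial of degree~$6$ in~$n$, whereas the presentation of Hage and Malbos grows exponentially. We extend our presentation into a polygraphic resolution that is minimal in every dimension. Its $k$-cells lie over tableaux whose shape fits in the staircase $(k,k-1,\ldots,1)$, with exactly one $k$-cell over each tableau of that staircase shape. Both results come from a sharp connectivity bound for the complex of factorisations of a tableau.

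\smallskip\noindent\textbf{M.S.C. 2020 --} 20M05, 20M50, 18N30, 05E10, 05E45.
\end{minipage}

\begin{minipage}{12cm}\small
\renewcommand{\contentsname}{}
\setcounter{tocdepth}{2}
\tableofcontents
\end{minipage}
\end{center}

\section{Introduction}

\subsection*{Syzygies of plactic monoids}

\subsubsection*{Plactic monoids}

Young tableaux with entries in $[n]=\{1,\ldots,n\}$ can be multiplied by Schensted insertion, and they form the \emph{plactic monoid}~$\P_n$. Knuth~\cite{Knuth70} showed that $\P_n$ is presented by the letters of~$[n]$ and the relations
\[
\eta_{x,y,z}: zxy \dfl xzy \quad (x\leq y<z),
\qquad\qquad
\varepsilon_{x,y,z}: yzx \dfl yxz \quad (x<y\leq z).
\]
We write $\Knuth_2(n)$ for this presentation. It has one generator for each tableau of shape~$(1)$ and one relation for each tableau of shape~$(2,1)$. This article continues that list.

\subsubsection*{Coherent presentations}

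Two words representing the same tableau can usually be transformed into each other in several ways. A \emph{coherent presentation} specifies a family of pairs of such transformations, called $3$-cells or syzygies, from which all other pairs follow. Squier's theorem~\cite{Squier94} provides one from any convergent presentation. For $n\geq4$ the deglex completion of Knuth's presentation is infinite~\cite{KubatOkninski14}, but a finite convergent presentation exists if all columns are taken as generators~\cite{Bokut15,CGM15}.

Hage and Malbos~\cite{HM17} computed the syzygies of this column presentation. They then used the reduction procedure of~\cite{GMM13,GGM15} to obtain a finite coherent presentation $\Knuth_3(n)$ extending $\Knuth_2(n)$. Its $3$-cells are indexed by certain triples made of a letter and two columns, and their number grows exponentially with~$n$. There are $24$ of them for $n=3$ and $6\,178\,939$ for $n=10$. Meha~\cite{Meha21} later showed that the syzygies of the column presentation are determined by those of highest weight. These works leave open which syzygies are necessary.

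\subsubsection*{Higher syzygies}

A \emph{polygraphic resolution}~\cite{GM12} extends a coherent presentation by relations among the syzygies, and so on in all dimensions. The resolution of~$\P_n$ attached to the column presentation is discussed in~\cite{HM17}, and its linear counterparts are studied by Lopatkin~\cite{Lopatkin16} and Lebed~\cite{Lebed16}. Their $k$-cells are sequences of $k$ columns, so their size is again exponential in~$n$.

The plactic algebra has the same Hilbert series as the enveloping algebra of the free two-step nilpotent Lie algebra~\cite{DVP02}. The homology of the latter is indexed by self-conjugate partitions, see~\cite{DVP12}, and in degree~$3$ it involves only $(2,2)$ and $(3,1,1)$. We shall see that the plactic monoid needs one more shape.

\subsubsection*{Dual equivalence graphs}

The words representing a tableau, joined by Knuth relations, form a copy of a standard dual equivalence graph. Assaf~\cite{Assaf15} characterised these graphs by axioms. One of them is not local, and it excludes in particular the non-trivial coverings of the graph of shape $(3,2,1)$. Roberts~\cite{Roberts14} replaced it by a local condition involving six consecutive letters. Read in terms of coverings, his theorem points to the bound of six letters in our coherent presentation, and it is the closest antecedent that we know for this part of our results. Our proofs do not use it.

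\subsection*{Organisation and main results of the article}

\subsubsection*{The factorisation complex}

Section~\ref{S:Prelim} collects the facts that we need on tableaux and polygraphs. In Section~\ref{S:Fact} we study the complex $X_T$ whose simplices are the factorisations of a tableau~$T$ into at least two non-empty tableaux. Let $\delta_k=(k,k-1,\ldots,1)$, and let $h(T)$ be the least $k$ such that the shape of~$T$ is contained in~$\delta_k$.

\begin{quote}
\textbf{Theorem~\ref{T:Conn}.}
\emph{For every non-empty tableau~$T$, the complex $X_T$ is $(h(T)-3)$-connected.}
\end{quote}

\noindent The proof moves the first row of the leftmost factor through all the other factors by row insertion. The bound is attained by every staircase (Proposition~\ref{P:Stair}).

\subsubsection*{The minimal coherent presentation}

In Section~\ref{S:Coh} we attach an explicit $3$-cell to each tableau of shape $(2,2)$, $(3,1,1)$ or $(3,2,1)$. These cells fill cycles of $2$, $4$ and $14$ Knuth relations respectively. Together with $\Knuth_2(n)$ they form a $(3,1)$-polygraph $\Min_3(n)$.

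\begin{quote}
\textbf{Theorem~\ref{T:Coh}.}
\emph{For $n>0$, the polygraph $\Min_3(n)$ is a coherent presentation of~$\P_n$ with
\[
\frac{n(n^2-1)(4n^3+9n^2-n-36)}{180}
\]
$3$-cells. Every coherent presentation of~$\P_n$, whatever its generators and relations, has a $3$-cell over each tableau of shape $(2,2)$, $(3,1,1)$ or $(3,2,1)$. In particular, it has at least as many $3$-cells as $\Min_3(n)$.}
\end{quote}

\subsubsection*{The minimal polygraphic resolution}

Section~\ref{S:Res} treats all dimensions. The integers $\beta_k(\lambda)$ below are defined in~\ref{SS:Beta} from the homology of the factorisation complexes, and they do not depend on~$n$.

\begin{quote}
\textbf{Theorem~\ref{T:Res}.}
\emph{For $n>0$, the polygraph $\Min_3(n)$ extends into a polygraphic resolution of~$\P_n$ with exactly $\beta_k(\lambda)$ cells of dimension $k$ over each tableau of shape~$\lambda$. No polygraphic resolution has fewer. We have $\beta_k(\lambda)=0$ unless $\lambda\subseteq\delta_k$, and $\beta_k(\delta_k)=1$. Hence the least number of $k$-cells in a polygraphic resolution of $\P_n$ is a polynomial in~$n$ with leading term
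\[
\frac{n^{k(k+1)/2}}{1!!\;3!!\cdots(2k-1)!!}.
\]}
\end{quote}

\subsubsection*{Applications and perspectives}

Coherent presentations describe the actions of a monoid on categories~\cite{GGM15}. By Theorem~\ref{T:Coh}, an action of~$\P_n$ amounts to $n$ endofunctors and one natural isomorphism for each Knuth relation, subject to three families of commutative diagrams. Each diagram involves composites of at most six endofunctors. We also show in~\ref{SS:Torus} that the classifying space of~$\P_n$ is a torus, which proves a conjecture of Lebed~\cite{Lebed16}.

For $k\geq4$ our results are less explicit than for $k=3$. The numbers $\beta_k(\lambda)$ can be computed from finitely many finite complexes, but we have no closed formula for them when $\lambda$ is strictly contained in~$\delta_k$. The corresponding cells are obtained by an existence argument.

\section{Tableaux and polygraphs}
\label{S:Prelim}

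\subsection{Plactic monoids}

The facts recalled here can be found in~\cite{Fulton97} and~\cite[Chapter~5]{Lothaire02}.

\subsubsection{Notation}

We identify a partition with its diagram, the box $(i,j)$ being in row~$i$ and column~$j$, and we identify the elements of~$\P_n$ with semistandard tableaux. A tableau~$T$ has a shape $\sh(T)$ and a length~$|T|$, its number of boxes. The empty tableau is denoted by~$1$. We write $\widehat T$ for the word obtained by reading the rows of~$T$ from the last one to the first one, and $\overline w$ for the tableau represented by a word~$w$. For $T\neq1$ we have
\[
h(T)=\max\{\,i+j-1 \mid (i,j)\in\sh(T)\,\}.
\]

\subsubsection{Insertion}

Let $r(L)$ be the first row of a tableau~$L$, and let $L^\flat$ be the tableau formed by its other rows. When letters are row-inserted into~$L$, the new first row and the sequence of letters bumped out of it depend only on $r(L)$ and on the inserted letters. The bumped letters are then inserted into~$L^\flat$. Thus, for all $L$ and $U$ in~$\P_n$,
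\begin{equation}
\label{E:Row}
L=L^\flat\, r(L),\qquad r(LU)=r\big(r(L)U\big),\qquad (LU)^\flat=L^\flat\,\big(r(L)U\big)^\flat .
\end{equation}
Likewise, let $c(R)$ be the first column of~$R$, and let $R^\sharp$ be formed by its other columns. Column insertion gives the mirror identities
\begin{equation}
\label{E:Col}
R=c(R)\,R^\sharp,\qquad c(UR)=c\big(Uc(R)\big),\qquad (UR)^\sharp=\big(Uc(R)\big)^\sharp\,R^\sharp .
\end{equation}

\subsubsection{Pieri's rule}
\label{SS:Pieri}

Let $T$ have shape~$\lambda$. The number of factorisations $T=LR$ with $\sh(L)=\mu$ and $\sh(R)=\nu$ is the Littlewood--Richardson coefficient $c^\lambda_{\mu\nu}$, see~\cite[Section~5.1]{Fulton97}. We use the following consequences.
\begin{enumerate}[\bf i)]
\item The shapes of $L$ and $R$ are contained in~$\lambda$.
\item If $L$ is a row, then $\lambda/\sh(R)$ has at most one box in each column. Each partition with this property is the shape of~$R$ for exactly one factorisation in which $L$ is a row.
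\item If $R$ is a column, then $\lambda/\sh(L)$ has at most one box in each row.
\item The number of factorisations with $|L|=1$ is the number of removable corners of~$\lambda$.
\end{enumerate}

\subsubsection{Yamanouchi words}
\label{SS:Yam}

The \emph{weight} of a word is the vector of~$\Z^n$ that counts the occurrences of each letter. A word is \emph{Yamanouchi} if the weight of each of its suffixes is a partition. The Yamanouchi words of weight~$\lambda$ are exactly the words representing the tableau~$Y_\lambda$ of shape~$\lambda$ whose $i$-th row is filled with the letter~$i$. It follows that $Y_\lambda Y_\mu=Y_{\lambda+\mu}$.

\subsubsection{Root operators}
\label{SS:Root}

For $1\leq i<n$, the root operators $e_i$ and $f_i$ are mutually inverse, length-preserving partial maps on words. They have the following properties.
\begin{enumerate}[\bf i)]
\item If $\overline w=\overline{w'}$, then $f_i(w)$ is defined if and only if $f_i(w')$ is, and in that case these two words represent the same tableau. The same holds for~$e_i$.
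\item When it is defined, $f_i(w_1\cdots w_k)$ equals $w_1\cdots f_i(w_s)\cdots w_k$, for an index~$s$ that depends only on $\overline{w_1},\ldots,\overline{w_k}$. The same holds for~$e_i$.
\item The operators send the word $\widehat T$ to the row reading of a tableau of the same shape. They connect every tableau of shape~$\lambda$ to~$Y_\lambda$.
\end{enumerate}

\subsection{Polygraphic resolutions}

We follow~\cite{GM12}. All polygraphs have a single $0$-cell.

\subsubsection{Acyclic polygraphs}

An \emph{$(m,1)$-polygraph}~$\Sigma$ has a set $\Sigma_1$ of generators, a set $\Sigma_2$ of oriented relations, and a set $\Sigma_k$ of $k$-cells for each $3\leq k\leq m$. We denote by $\Sigma_k^\top$ the strict $k$-category freely generated by the cells of dimension at most~$k$, with all cells of dimension at least~$2$ invertible. Each element of~$\Sigma_k$ has as source and target two parallel $(k-1)$-cells of~$\Sigma_{k-1}^\top$. Compositions are written $\star_i$, in diagrammatic order, and $f^-$ is the inverse of~$f$.

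The set $\Sigma_k$ is a \emph{homotopy basis} if any two parallel $(k-1)$-cells become equal in the quotient $\Sigma_{k-1}^\top/\Sigma_k$. The polygraph is \emph{acyclic} if this holds for all $3\leq k\leq m$. An acyclic $(m,1)$-polygraph presenting~$\P_n$ is a \emph{coherent presentation} if $m=3$, and a \emph{polygraphic resolution} if $m=\infty$. Every acyclic $(m,1)$-polygraph extends into a polygraphic resolution: at each step, one adjoins a cell for every pair of parallel cells.

A cell~$f$ lies \emph{over}~$T$, written $\overline f=T$, if its $1$-source represents~$T$. We denote by $\Sigma_k(T)$ the set of elements of~$\Sigma_k$ over~$T$.

\subsubsection{Abelianisation}
\label{SS:Ab}

Let $A=\Z[\P_n]$. Put $F_k=A\otimes\Z\Sigma_k\otimes A$ for $k\geq0$. This free bimodule is graded by~$\P_n$, the element $U\otimes x\otimes V$ having degree $U\overline xV$. Each $k$-cell~$f$ of~$\Sigma_k^\top$ has a class $[f]$ in $F_k$, determined by $[x]=1\otimes x\otimes1$ for $x\in\Sigma_k$ and by
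\[
[f\star_0g]=[f]\,\overline g+\overline f\,[g],
\qquad
[f\star_ig]=[f]+[g]\quad(i\geq1).
\]
Identities have class zero. By~\cite[Section~5]{GM12}, if $\Sigma$ is a polygraphic resolution, then the $F_k$ form a free resolution of the graded bimodule~$A$. Its differential satisfies $d_k[f]=[s(f)]-[t(f)]$ for $k\geq2$. The result is stated there for natural systems, which in our case are the same thing as $\P_n$-graded $A$-bimodules.

\subsubsection{Normalisation strategies}
\label{SS:Strat}

By~\cite[Section~3]{GM12}, every acyclic $(m,1)$-polygraph has a normalisation strategy. We only use its top dimension, for $3\leq m<\infty$. It assigns to each $(m-1)$-cell~$x$ of~$\Sigma_m^\top$ an $m$-cell $\sigma_x$ with source~$x$. The target of~$\sigma_x$ depends only on the source and the target of~$x$, and $\sigma_{x\star_iy}=\sigma_x\star_i\sigma_y$ for $1\leq i\leq m-2$.

\section{The factorisation complex of a tableau}
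\label{S:Fact}

\subsection{Factorisations and syzygies}

\subsubsection{Definition}

Let $T\neq1$ be a tableau. The category $X_T$ has as objects the pairs $(L,R)$ of non-empty tableaux such that $LR=T$. Its morphisms are the
\[
U:(L,UR)\longrightarrow(LU,R),\qquad U\in\P_n,
\]
composed by multiplication. We also write $X_T$ for its classifying space, which is a finite cell complex. The non-degenerate $d$-simplices are the sequences $[T_0|\cdots|T_{d+1}]$ of non-empty tableaux with product~$T$, and the $i$-th face multiplies $T_i$ and~$T_{i+1}$. We set
\[
\Tor_k(T)=\widetilde H_{k-2}(X_T;\Z).
\]
If $|T|=1$, then $X_T$ is empty and $\Tor_1(T)=\Z$. For commutative cancellative monoids, the analogous description of Tor groups is due to Laudal and Sletsj{\o}e~\cite{LS85}.

\begin{lemma}
\label{L:Shape}
Up to isomorphism, $X_T$ depends only on the shape of~$T$.
\end{lemma}

\begin{proof}
By~\ref{SS:Root}, if $f_i(T)$ is defined, then $f_i$ induces a bijection from the factorisations of~$T$ to those of~$f_i(T)$. This bijection preserves the lengths of the factors and commutes with the multiplication of adjacent factors. Hence $X_T\cong X_{Y_\lambda}$ for $\lambda=\sh(T)$. The latter complex does not depend on~$n$, since a factor of a tableau only involves letters of that tableau.
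\end{proof}

\subsubsection{The numbers $\beta_k$}
\label{SS:Beta}

For a finitely generated abelian group~$H$, let $g(H)$ be its least number of generators, so that $g(H)=\rk H+g(\tors H)$. For $k\geq1$ and a tableau $T$ of shape $\lambda\neq\emptyset$, we define
\[
\beta_k(\lambda)=g\big(\Tor_k(T)\big)+g\big(\tors\Tor_{k-1}(T)\big),
\]
and we put $\beta_k(\emptyset)=0$. This is the formula that governs minimal cell structures in topology~\cite[Section~4.C]{Hatcher02}.

\begin{proposition}
\label{P:Lower}
Let $\Sigma$ be a polygraphic resolution of~$\P_n$ and let $T\neq1$. The groups $\Z\Sigma_k(T)$ form a chain complex whose homology in degree~$k$ is $\Tor_k(T)$. Moreover, $|\Sigma_k(T)|\geq\beta_k(\sh(T))$.
\end{proposition}

\begin{proof}
Let $A_+$ be the ideal of~$A$ spanned by the non-empty tableaux. For a graded bimodule~$F$, put $F^{\mathrm{red}}=F/(A_+F+FA_+)$. The complex of~\ref{SS:Ab} and the normalised bar resolution $A\otimes A_+^{\otimes k}\otimes A$ are two free resolutions of the graded bimodule~$A$. They are therefore homotopy equivalent through degree-preserving maps, and so are their reductions. In degree~$T$, the first reduction is $\Z\Sigma_\bullet(T)$. The second one is the augmented chain complex of~$X_T$, shifted by two. This proves the first assertion.

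Let $Z_k$ and $B_k$ be the cycles and the boundaries in $\Z\Sigma_k(T)$. If $\Sigma_k(T)$ is finite, then its cardinality is $\rk Z_k+\rk B_{k-1}$. The group $\Tor_k(T)$ is a quotient of~$Z_k$. By the Smith normal form, the torsion of $Z_{k-1}/B_{k-1}$ is generated by $\rk B_{k-1}$ elements. The inequality follows.
\end{proof}

\subsection{Connectivity}

As usual, $(-1)$-connected means non-empty, and every space is $(-2)$-connected.

\begin{theorem}
\label{T:Conn}
For every non-empty tableau~$T$, the complex $X_T$ is $(h(T)-3)$-connected. In particular, $\Tor_k(T)=0$ unless $\sh(T)\subseteq\delta_k$.
\end{theorem}

The proof rests on two lemmas about the full subcategory $X'_T$ of~$X_T$ formed by the objects $(L,R)$ such that $L$ has at least two rows.

\begin{lemma}
\label{L:Null}
If $T$ has at least two rows, then the inclusion $X'_T\to X_T$ is homotopic to a constant map.
\end{lemma}

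\begin{proof}
For an object $(L,R)$ of~$X'_T$, put
\[
\Psi(L,R)=\big(L^\flat,\;r(L)R\big).
\]
Both components are non-empty, so this is an object of~$X_T$. For a morphism $U:(L,UR)\to(LU,R)$ of~$X'_T$, put $\Psi(U)=(r(L)U)^\flat$. By~\eqref{E:Row},
\begin{equation}
\label{E:Nat}
L^\flat\,\Psi(U)=(LU)^\flat,
\qquad
r(L)\,U=\Psi(U)\,r(LU).
\end{equation}
Hence $\Psi(U)$ is a morphism from $\Psi(L,UR)$ to $\Psi(LU,R)$. Applying~\eqref{E:Row} to the tableau $r(L)U$, we also get
\begin{equation}
\label{E:Cocycle}
\big(r(L)UV\big)^\flat=\Psi(U)\,\big(r(LU)V\big)^\flat
\qquad\text{for all $V\in\P_n$.}
\end{equation}
Since $r(L)^\flat=1$, this shows that $\Psi:X'_T\to X_T$ is a functor.

Now consider the two morphisms of~$X_T$
\[
(L,R)\;\xleftarrow{\quad r(L)\quad}\;\Psi(L,R)\;\xrightarrow{\;\;(r(L)R)^\flat\;\;}\;\big(T^\flat,r(T)\big).
\]
The first one is natural in $(L,R)$ by the second identity of~\eqref{E:Nat}. The second one is natural by~\eqref{E:Cocycle}. Natural transformations induce homotopies of classifying spaces~\cite[\S1]{Quillen73}. Thus the inclusion is homotopic to~$\Psi$, and $\Psi$ is homotopic to a constant map.
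\end{proof}

\begin{lemma}
\label{L:Cones}
The complex $X_T$ is obtained from $X'_T$ by successively attaching one cone on~$X_R$ for each object $(L,R)$ of~$X_T$ such that $L$ is a row.
\end{lemma}

\begin{proof}
Let $X^{(p)}$ be the full subcategory formed by the objects $(L,R)$ such that $L$ either has at least two rows or is a row of length at least~$p$. Then $X^{(1)}=X_T$, and $X^{(p)}=X'_T$ for large~$p$. By~\ref{SS:Pieri}~\textbf{i)}, a simplex $[T_0|\cdots|T_{d+1}]$ lies in $X^{(p)}$ as soon as its first vertex does. So the simplices of $X^{(p)}$ that are not in $X^{(p+1)}$ are those for which $T_0$ is a row of length~$p$.

Fix such a first vertex $(L,R)$. The corresponding simplices are the $[L|T_1|\cdots|T_{d+1}]$ with $T_1\cdots T_{d+1}=R$. They form a cone on~$X_R$, attached to $X^{(p+1)}$ by the map
\[
[T_1|T_2|\cdots|T_{d+1}]\longmapsto[LT_1|T_2|\cdots|T_{d+1}].
\]
When $|R|=1$, this cone is a point.
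\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:Conn}]
We argue by induction on~$|T|$ and put $h=h(T)$. There is nothing to prove if $h=1$. Suppose that $h\geq2$, so that $X_T$ is non-empty, and choose a box $(i,j)$ of $\sh(T)$ with $i+j-1=h$.

Assume first that $i\geq2$. If $T=LR$ with $L$ a row, then $\sh(R)$ contains the box $(i-1,j)$, by~\ref{SS:Pieri}~\textbf{ii)}. Thus $h(R)\geq h-1$, and $X_R$ is $(h-4)$-connected by induction. The cone on~$X_R$ is therefore $(h-3)$-connected relative to its base. By Lemma~\ref{L:Cones}, the pair $(X_T,X'_T)$ is $(h-3)$-connected. So, for $0\leq q\leq h-3$, every map from the sphere $S^q$ to~$X_T$ can be deformed into~$X'_T$. It is then null-homotopic by Lemma~\ref{L:Null}.

Assume now that $i=1$, so that $j\geq2$. The identities~\eqref{E:Col} are the identities~\eqref{E:Row} read in the opposite monoid. Hence the two lemmas have mirror versions, with the same proofs. The subcategory of the objects $(L,R)$ such that $R$ has at least two columns is null-homotopic in~$X_T$. The complex $X_T$ is obtained from it by attaching a cone on~$X_L$ for each object $(L,R)$ such that $R$ is a column. For such an object, $\sh(L)$ contains $(1,j-1)$, by~\ref{SS:Pieri}~\textbf{iii)}. Thus $h(L)\geq h-1$, and we conclude as before.
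\end{proof}

\subsection{Staircase tableaux}

The next result shows that Theorem~\ref{T:Conn} is sharp for every value of $h(T)$.

\begin{proposition}
\label{P:Stair}
If $T$ has shape~$\delta_k$, then $\Tor_k(T)\cong\Z$.
\end{proposition}

\begin{proof}
The case $k=1$ is clear. Let $k\geq2$. By Lemma~\ref{L:Shape} we may take $T=Y_{\delta_k}$.

We first show that a sphere $S^{k-2}$ is a retract of~$X_T$. For $s\in[k]$, let $z_s$ be the column $s\,(s-1)\cdots1$. These columns commute by~\ref{SS:Yam}. For $S\subseteq[k]$, the product $z_S=\prod_{s\in S}z_s$ is the tableau whose columns are the $z_s$ with $s\in S$. In particular, $z_{[k]}=T$, and the shape of $z_S$ has $|S|$ corners. Let $\mathcal Q$ be the poset of non-empty proper subsets of~$[k]$, whose classifying space is $S^{k-2}$. We define a functor $\iota:\mathcal Q\to X_T$ by sending $S$ to $(z_S,z_{[k]\setminus S})$, and an inclusion $S\subseteq S'$ to $z_{S'\setminus S}$.

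In the other direction, put
\[
\varphi(L,R)=\{\,x\in[k]\mid L\in x\P_n\,\}.
\]
This set is non-empty and increases along morphisms. By~\ref{SS:Pieri}~\textbf{iv)}, its cardinality is at most the number of corners of $\sh(L)$. That number is less than~$k$, because a shape with $k$ corners contains~$\delta_k$, while $|L|<|T|$. So $\varphi$ is a functor from $X_T$ to~$\mathcal Q$. For $s\in S$ we have $z_S=z_s\,z_{S\setminus\{s\}}\in s\P_n$. Hence $\varphi\iota(S)$ contains~$S$, and it is equal to~$S$ by the bound on its cardinality. It follows that $\Z$ is a direct summand of $\Tor_k(T)$.

It remains to see that $\Tor_k(T)$ is cyclic. By Lemma~\ref{L:Null}, it embeds into $H_{k-2}(X_T,X'_T)$. By Lemma~\ref{L:Cones}, the latter group has a filtration whose successive quotients are subquotients of the groups $\Tor_{k-1}(R)$, one for each object $(L,R)$ with $L$ a row. For such an object, $\sh(R)$ contains~$\delta_{k-1}$, by~\ref{SS:Pieri}~\textbf{ii)}. By Theorem~\ref{T:Conn}, the group $\Tor_{k-1}(R)$ vanishes unless $\sh(R)=\delta_{k-1}$. This happens for exactly one object, and then $\Tor_{k-1}(R)\cong\Z$ by induction on~$k$. So $H_{k-2}(X_T,X'_T)$ is cyclic, and so is $\Tor_k(T)$.
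\end{proof}

\section{The minimal coherent presentation}
\label{S:Coh}

\subsection{Three families of syzygies}

\subsubsection{Knuth graphs}
\label{SS:Graphs}

A word of length~$3$ occurs in at most one Knuth relation. So at most one relation, or inverse of a relation, applies to the letters in positions $p,p+1,p+2$ of a given word. We call it the \emph{step at position~$p$}. The \emph{Knuth graph} of~$T$ has as vertices the words representing~$T$ and as edges the steps, labelled by their positions. We denote by $\langle w;p_1,\ldots,p_q\rangle$ the $2$-cell of $\Knuth_2(n)^\top$ that starts at~$w$ and performs successively the steps at positions $p_1,\ldots,p_q$.

Two distinct words are joined by the step at position~$p$ exactly when they agree outside the positions $p,p+1,p+2$ and their factors in these positions represent the same tableau. By~\ref{SS:Root}, this property is preserved by the root operators. Hence, for $T$ of shape~$\lambda$, there is a label-preserving isomorphism from the Knuth graph of~$T$ to that of~$Y_\lambda$, and it sends $\widehat T$ to~$\widehat{Y_\lambda}$.

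\subsubsection{The polygraph $\Min_3(n)$}

We define $\Min_3(n)$ by adjoining to $\Knuth_2(n)$ the following $3$-cells, where $T$ runs over the tableaux of the indicated shapes with entries in~$[n]$:
\[
\begin{array}{lrcll}
\mathcal A_T: & \langle\widehat T;2\rangle &\tfl& \langle\widehat T;1\rangle
  &\quad\text{if $\sh(T)=(2,2)$,}\\[4pt]
\mathcal B_T: & \langle\widehat T;2,1,3\rangle &\tfl& \langle\widehat T;2,3,1\rangle
  &\quad\text{if $\sh(T)=(3,1,1)$,}\\[4pt]
\mathcal C_T: & \langle\widehat T;2,4,2,4,1,2,4\rangle &\tfl& \langle\widehat T;1,3,1,4,3,1,2\rangle
  &\quad\text{if $\sh(T)=(3,2,1)$.}
\end{array}
\]
By~\ref{SS:Graphs}, it is enough to check for $T=Y_\lambda$ that these $2$-cells exist and are parallel. For the first two shapes, the diagrams are
\[
\vcenter{\xymatrix@C=3.5em{
2211 \ar@/^3ex/[r]^{2} \ar@/_3ex/[r]_{1} \ar@{}[r]|{\mathcal A} & 2121
}}
\qquad\qquad
\vcenter{\xymatrix@C=2.2em@R=.6em{
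&& 13211 \ar[dr]^{3} \\
32111 \ar[r]^{2} & 31211 \ar[ur]^{1} \ar[dr]_{3} & \mathcal B & 13121\\
&& 31121 \ar[ur]_{1}
}}
\]
For the shape $(3,2,1)$, the source and the target are the paths
\begin{equation}
\label{E:Cycle}
\begin{gathered}
322111\xrightarrow{2}321211\xrightarrow{4}321121\xrightarrow{2}312121\xrightarrow{4}312211\xrightarrow{1}132211\xrightarrow{2}123211\xrightarrow{4}123121,\\
322111\xrightarrow{1}232111\xrightarrow{3}231211\xrightarrow{1}213211\xrightarrow{4}213121\xrightarrow{3}211321\xrightarrow{1}121321\xrightarrow{2}123121.
\end{gathered}
\end{equation}

\begin{theorem}
\label{T:Coh}
For $n>0$, the polygraph $\Min_3(n)$ is a coherent presentation of~$\P_n$ with
\[
\frac{n(n^2-1)(4n^3+9n^2-n-36)}{180}
\]
$3$-cells. Every coherent presentation of~$\P_n$, whatever its generators and relations, has a $3$-cell over each tableau of shape $(2,2)$, $(3,1,1)$ or $(3,2,1)$. In particular, it has at least as many $3$-cells as $\Min_3(n)$.
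\end{theorem}

The proof occupies the next two subsections.

\subsection{Coherence}

\subsubsection{The groupoids $\G_T$}

Fix an integer~$N$. Let $\G$ be the quotient of $\Knuth_2(n)^\top$ by the $3$-cells of $\Min_3(n)$ that lie over tableaux of length less than~$N$. The words representing~$T$ and the $2$-cells of~$\G$ between them form a connected groupoid~$\G_T$. It is the free groupoid on the Knuth graph of~$T$, divided by two kinds of relations. The \emph{exchange relations} say that steps at positions $p$ and $q$ commute when $|p-q|\geq3$. The other relations are the chosen $3$-cells, placed in arbitrary contexts. We call a connected groupoid \emph{trivial} if it has exactly one morphism between any two objects.

\begin{lemma}
\label{L:Onto}
Let $N\geq4$, and suppose that $\G_U$ is trivial whenever $|U|<N$. If $|T|=N$, then the fundamental group of~$\G_T$ is a quotient of the fundamental group of~$X_T$.
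\end{lemma}

\begin{proof}
Note that $h(T)\geq3$, so that $X_T$ is connected. A \emph{cut word} is a pair $(l,r)$ of non-empty words such that $\overline{lr}=T$. Put $L=\overline l$ and $R=\overline r$. Let $\nu_{l,r}:lr\dfl\widehat L\widehat R$ be the $0$-composite of the unique $2$-cells $l\dfl\widehat L$ and $r\dfl\widehat R$ of~$\G$. By uniqueness, for all $2$-cells $f:l\dfl l'$ and $g:r\dfl r'$ of~$\G$,
\begin{equation}
\label{E:Nu}
(f\star_0g)\star_1\nu_{l',r'}=\nu_{l,r}.
\end{equation}

We define a functor $\Phi:X_T\to\G_T$, with $\Phi(L,R)=\widehat L\widehat R$ on objects. For a morphism $U:(L,UR)\to(LU,R)$, we choose words $l,u,r$ representing $L,U,R$ and we put
\[
\Phi(U)=\nu_{l,ur}^-\star_1\nu_{lu,r}.
\]
Any other choice $l',u',r'$ is related to this one by three $2$-cells. By~\eqref{E:Nu}, their $0$-composite $\theta$ satisfies $\theta\star_1\nu_{l',u'r'}=\nu_{l,ur}$ and $\theta\star_1\nu_{l'u',r'}=\nu_{lu,r}$. So $\Phi(U)$ is well defined. Computing with a word of the form $luvr$ shows that $\Phi(UV)=\Phi(U)\star_1\Phi(V)$.

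Let $\theta:w\dfl w'$ be a step. Since $N\geq4$, we can cut $w=lr$ and $w'=l'r'$ at a common place in such a way that $\theta$ acts inside one of the two factors. Then $(l,r)$ and $(l',r')$ define the same object of~$X_T$, and $\theta=\nu_{l,r}\star_1\nu_{l',r'}^-$ by~\eqref{E:Nu}. On the other hand, if $(l_1,r_1)$ and $(l_2,r_2)$ are two cuts of one word, then $\nu_{l_1,r_1}^-\star_1\nu_{l_2,r_2}$ is the image under~$\Phi$ of a morphism of~$X_T$, or the inverse of such an image.

Now fix a cut word $(l_0,r_0)$, and write a loop $\gamma$ at $l_0r_0$ as a product of steps. The two observations above show that $\nu_{l_0,r_0}^-\star_1\gamma\star_1\nu_{l_0,r_0}$ is the image of a closed zigzag of~$X_T$. So $\Phi$ is surjective on fundamental groups.
\end{proof}

\begin{lemma}
\label{L:Small}
Let $\sh(T)\subseteq\delta_3$ and $N=|T|$. If $T$ has shape $(2,2)$ or $(3,1,1)$, then the fundamental group of~$\G_T$ is infinite cyclic, generated by the boundary of $\mathcal A_T$ or $\mathcal B_T$ respectively. If $T$ has shape $(3,2,1)$, this group is generated by the boundary of~$\mathcal C_T$. In all other cases $\G_T$ is trivial.
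\end{lemma}

\begin{proof}
If $|T|\leq3$, the Knuth graph is a vertex or a single edge. Seven shapes remain, and by~\ref{SS:Graphs} it is enough to list the graphs of the tableaux~$Y_\lambda$. An edge carrying two labels stands for two parallel edges. The six shapes of size $4$ or~$5$ give
\[
\begin{array}{ll}
(3,1): & 2111\edge{1}1211\edge{2}1121,\\[3pt]
(2,1,1): & 3211\edge{2}3121\edge{1}1321,\\[3pt]
(2,2): & 2211\edge{1,2}2121,\\[3pt]
(3,2): & 22111\edge{1,2}21211\edge{3}21121\edge{1}12121\edge{2,3}12211,\\[3pt]
(2,2,1): & 32121\edge{2,3}32211\edge{1}23211\edge{3}23121\edge{1,2}21321,\\[3pt]
(3,1,1): & 32111\edge{2}31211\edge{1}13211\edge{3}13121\edge{2}11321
   \quad\text{and}\quad 31211\edge{3}31121\edge{1}13121 .
\end{array}
\]
A double edge with labels $p,p+1$ comes from a factor of length~$4$ whose own graph has a double edge. By the list, this factor represents a tableau $U$ of shape $(2,2)$. So when $N\geq5$, the two edges are identified in~$\G$ by the cell~$\mathcal A_U$. This settles the shapes $(3,2)$ and $(2,2,1)$. The graphs of shapes $(3,1)$ and $(2,1,1)$ are trees.

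For the shapes $(2,2)$ and $(3,1,1)$, the words are too short for exchange relations, and no $3$-cell over a shorter tableau applies. So $\G_T$ is the free groupoid on the graph, which has exactly one cycle.

The graph of shape $(3,2,1)$ has $16$ vertices and $24$ edges. It consists of the cycle~\eqref{E:Cycle} of length~$14$, four edges that double edges of this cycle,
\[
322111\edge{3}321211,\quad 312121\edge{3}312211,\quad 231211\edge{2}213211,\quad 121321\edge{3}123121,
\]
and the two detours
\[
312121\edge{1}132121\edge{3,4}132211,
\qquad
231211\edge{4}231121\edge{1,2}213121 .
\]
All double edges are identified in~$\G$. The exchange relations
\[
\langle312121;1,4\rangle=\langle312121;4,1\rangle
\qquad\text{and}\qquad
\langle231211;4,1\rangle=\langle231211;1,4\rangle
\]
then identify the detours with subpaths of~\eqref{E:Cycle}. Hence this cycle generates the fundamental group of $\G_T$.
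\end{proof}

\subsubsection{Proof of coherence}

We show by induction on~$|T|$ that any two parallel $2$-cells over~$T$ are equal modulo the $3$-cells of $\Min_3(n)$. Take $N=|T|$. A $3$-cell acts only on words that are at least as long as its own $1$-source. So the induction hypothesis says that $\G_U$ is trivial for $|U|<N$.

If $h(T)\geq4$, then $N\geq4$, and $X_T$ is simply connected by Theorem~\ref{T:Conn}. Hence $\G_T$ is trivial by Lemma~\ref{L:Onto}. If $h(T)\leq3$, then Lemma~\ref{L:Small} shows that $\G_T$ is trivial or becomes so after division by the $3$-cell of $\Min_3(n)$ over~$T$. \qed

\subsection{Minimality}

\begin{proposition}
\label{P:Tor3}
The group $\Tor_3(T)$ is infinite cyclic if $T$ has shape $(2,2)$, $(3,1,1)$ or $(3,2,1)$. It vanishes for all other shapes.
\end{proposition}

\begin{proof}
Extend $\Min_3(n)$ into a polygraphic resolution. By Proposition~\ref{P:Lower}, the group $\Tor_3(T)$ is cyclic for these three shapes and zero otherwise. For the shape $(3,2,1)$ it is infinite by Proposition~\ref{P:Stair}. For the two other shapes, Lemmas~\ref{L:Onto} and~\ref{L:Small} give a surjection from $\pi_1(X_T)$ onto~$\Z$. So $\Tor_3(T)=H_1(X_T;\Z)$ is infinite.
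\end{proof}

\subsubsection{End of the proof of Theorem~\ref{T:Coh}}

Any coherent presentation of~$\P_n$ extends into a polygraphic resolution with the same $3$-cells. By Propositions~\ref{P:Lower} and~\ref{P:Tor3}, it has a $3$-cell over each tableau of the three shapes. By the hook-content formula, the number of these tableaux is
\[
\frac{n^2(n^2-1)}{12}+\frac{n(n^2-1)(n^2-4)}{20}+\frac{n^2(n^2-1)(n^2-4)}{45},
\]
which is the stated polynomial. \qed

\subsubsection{Small ranks}

For $n=2$ there is a single $3$-cell, $2\eta_{1,1,2}\tfl\varepsilon_{1,2,2}1$, as in~\cite{HM17}. For $n=3$, the three families have $6$, $6$ and $8$ elements. Table~\ref{Tab} compares $\Min_3(n)$ with the presentation $\Knuth_3(n)$, whose numbers of cells are taken from~\cite{HM17}.

\begin{table}[ht]
\centering\small
\begin{tabular}{|l|r|r|r|r|r|r|r|r|r|}
\hline
$n$ & 2&3&4&5&6&7&8&9&10\\
\hline
$\Knuth_3(n)$ & 1&24&242&1726&10273&55016&275868&1324970&6178939\\
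$\Min_3(n)$ & 1&20&120&456&1337&3304&7224&14400&26697\\
\hline
\end{tabular}
\caption{Numbers of $3$-cells in the two coherent extensions of Knuth's presentation.}
\label{Tab}
\end{table}

\section{The minimal polygraphic resolution}
\label{S:Res}

\subsection{From linear syzygies to homotopy bases}

Once a coherent presentation is known, the higher cells can be chosen by linear algebra. The following lemma is of Hurewicz type. A related statement for $m=2$, which holds only after abelianisation, is proved in~\cite[Section~5]{GM12}.

\begin{lemma}
\label{L:Hurewicz}
Let $\Sigma$ be an acyclic $(m,1)$-polygraph presenting~$\P_n$, with $3\leq m<\infty$. Let $K$ be the kernel of $d_m:F_m\to F_{m-1}$. For every family $(\kappa_j)$ of homogeneous generators of the bimodule~$K$, there is a homotopy basis $(\gamma_j)$ of~$\Sigma_m^\top$ such that $\gamma_j$ lies over the degree of $\kappa_j$ and $[s(\gamma_j)]-[t(\gamma_j)]=\kappa_j$.
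\end{lemma}

\begin{proof}
\emph{Differences of parallel cells.}
For a word~$w$, let $\Pi_w$ be the set of $m$-cells whose source and target are the identity of~$w$. Since $m\geq3$, the Eckmann--Hilton argument shows that $\star_1,\ldots,\star_{m-1}$ agree on~$\Pi_w$ and make it an abelian group. A $2$-cell $a:w\dfl w'$ induces an isomorphism $\pi\mapsto\pi^a=a^-\star_1\pi\star_1a$ from $\Pi_w$ to~$\Pi_{w'}$. If $f$ is an $m$-cell with $2$-source~$a$ and $2$-target~$b$, then the exchange law gives
\begin{equation}
\label{E:Central}
f\star_1\pi^a=(\pi\star_1a)\star_2f=\pi\star_1f=f\star_2(\pi\star_1b)=f\star_1\pi^b .
\end{equation}
Hence $\pi^a=\pi^b$. As $\Sigma_3$ is a homotopy basis, the isomorphism does not depend on~$a$. We can thus identify all the groups $\Pi_w$ with $\overline w=T$ with one group~$\Pi_T$.

All cells of dimension at least~$2$ are invertible for~$\star_1$. So, for parallel $m$-cells $f$ and $g$ over~$T$, there is a unique $\pi\in\Pi_T$ such that $f=\pi\star_1g$. We denote it by $f-g$. We have
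\begin{equation}
\label{E:Add}
(f\star_if')-(g\star_ig')=(f-g)+(f'-g')\qquad(1\leq i\leq m-1),
\end{equation}
by~\eqref{E:Central} for $i=1$ and by the exchange law for $i\geq2$. The map $\pi\mapsto[\pi]$ is a homomorphism from $\Pi_T$ to the component $K_T$ of degree~$T$ of~$K$, and $[f-g]=[f]-[g]$. We show that it is bijective.

\smallskip\emph{Surjectivity.}
Extend $\Sigma$ into a polygraphic resolution. By the exactness recalled in~\ref{SS:Ab}, the group $K_T$ is spanned by elements $[ufv]-[ugv]$, where $f$ and $g$ are parallel $m$-cells and $u$ and $v$ are words. Such an element is the class of $ufv-ugv$.

\smallskip\emph{Injectivity.}
Let $\sigma$ be as in~\ref{SS:Strat}. For an $m$-cell~$f$ over~$T$, the cell $f^\circ=\sigma_{s(f)}\star_{m-1}\sigma_{t(f)}^-$ is parallel to~$f$. We have $(f\star_ig)^\circ=f^\circ\star_ig^\circ$, by cancellation for $i=m-1$, and by the compatibility of~$\sigma$ with~$\star_i$ for $1\leq i\leq m-2$. Put $\lfloor f\rfloor=f-f^\circ$. By~\eqref{E:Add}, this map is additive for each $\star_i$ with $i\geq1$. In particular, it vanishes on identities.

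Let $x\in\Sigma_m$ have $1$-source~$w$ and $1$-target~$w'$, and let $a:v\dfl v'$ be a $2$-cell. The exchange law gives
\[
uxv\star_1uw'a=uwa\star_1uxv'.
\]
As $m\geq3$, the cells $uw'a$ and $uwa$ are identities in dimension~$m$. Thus $\lfloor uxv\rfloor=\lfloor uxv'\rfloor$. The same argument applies to~$u$, so $\lfloor uxv\rfloor$ depends only on $\overline u$, $x$ and~$\overline v$. Every $m$-cell is a composite, for the $\star_i$ with $i\geq1$, of identities, of cells $uxv$ and of their inverses. Hence there is a homomorphism $\psi:(F_m)_T\to\Pi_T$ such that $\lfloor f\rfloor=\psi([f])$ for all~$f$ over~$T$. For $\pi\in\Pi_T$, the cell $\pi^\circ$ is an identity, so that $\psi([\pi])=\pi$. This proves injectivity.

\smallskip\emph{Conclusion.}
Choose $\pi_j$ with $[\pi_j]=\kappa_j$, and let $\gamma_j$ have source $\pi_j$ and target an identity. By the bijection, each group $\Pi_T$ is generated by the elements $u\pi_jv$ that it contains. These become identities in the quotient of~$\Sigma_m^\top$ by the~$\gamma_j$. So any two parallel $m$-cells become equal in this quotient.
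\end{proof}

\subsection{Construction of the resolution}

\begin{theorem}
\label{T:Res}
For $n>0$, the polygraph $\Min_3(n)$ extends into a polygraphic resolution of~$\P_n$ with exactly $\beta_k(\lambda)$ cells of dimension $k$ over each tableau of shape~$\lambda$. No polygraphic resolution has fewer. We have $\beta_k(\lambda)=0$ unless $\lambda\subseteq\delta_k$, and $\beta_k(\delta_k)=1$. Hence the least number of $k$-cells in a polygraphic resolution of $\P_n$ is a polynomial in~$n$ with leading term
\[
\frac{n^{k(k+1)/2}}{1!!\;3!!\cdots(2k-1)!!}.
\]
\end{theorem}

\begin{proof}
We construct, by induction on $m\geq3$, an acyclic $(m,1)$-polygraph $\Sigma$ with no cell of positive dimension over the empty tableau, and with the following two properties for every $T\neq1$:
\begin{enumerate}[\bf i)]
\item $|\Sigma_k(T)|=\beta_k(\sh(T))$ for $1\leq k\leq m$,
\item the group $Z_m(T)$ of cycles in $\Z\Sigma_m(T)$ has rank $g(\Tor_m(T))$.
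\end{enumerate}
For $m=3$ we take $\Min_3(n)$. Its cells of dimensions $1$, $2$ and $3$ lie over tableaux of lengths $1$, $3$ and at least~$4$ respectively. So the differentials of $\Z\Sigma_\bullet(T)$ vanish in these dimensions. By Propositions~\ref{P:Lower} and~\ref{P:Tor3}, the group $\Tor_k(T)$ is free of rank $|\Sigma_k(T)|$ for $k\leq3$. Both properties follow.

Suppose that $\Sigma$ is constructed up to dimension~$m$, and let $K=\ker d_m$. This bimodule vanishes in degree~$1$, the empty tableau. Extend $\Sigma$ in any way into a polygraphic resolution, so that $K$ is the cokernel of $F_{m+2}\to F_{m+1}$. The reduction used in Proposition~\ref{P:Lower} is right exact. Thus $K^{\mathrm{red}}_T$ is the quotient of the $(m+1)$-chains by the $(m+1)$-boundaries in degree~$T$. This gives an exact sequence
\[
0\longrightarrow\Tor_{m+1}(T)\longrightarrow K^{\mathrm{red}}_T\longrightarrow B_m(T)\longrightarrow0,
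\]
where $B_m(T)$ is a subgroup of $Z_m(T)$ with quotient $\Tor_m(T)$. By~\textbf{ii)}, the group $B_m(T)$ is free of rank
\[
g\big(\Tor_m(T)\big)-\rk\Tor_m(T)=g\big(\tors\Tor_m(T)\big).
\]
So $K_T^{\mathrm{red}}$ is generated by $\beta_{m+1}(\sh(T))$ elements, namely a smallest generating set of $\Tor_{m+1}(T)$ and lifts of a basis of $B_m(T)$. Lift these elements to $K_T$, for every~$T$. By induction on the length, the lifts generate the bimodule~$K$. We discard the auxiliary extension and take for $\Sigma_{m+1}$ the homotopy basis given by Lemma~\ref{L:Hurewicz}. Then \textbf{i)} holds in dimension $m+1$. The cycles of $\Z\Sigma_{m+1}(T)$ are freely spanned by the cells that come from $\Tor_{m+1}(T)$, so \textbf{ii)} holds as well. The union of these polygraphs is the required resolution, and it is minimal by Proposition~\ref{P:Lower}.

If $\lambda\not\subseteq\delta_k$, then $\Tor_k(T)$ and $\Tor_{k-1}(T)$ vanish by Theorem~\ref{T:Conn}, so that $\beta_k(\lambda)=0$. If $\lambda=\delta_k$, then $\Tor_{k-1}(T)=0$ by the same theorem and $\Tor_k(T)\cong\Z$ by Proposition~\ref{P:Stair}, so that $\beta_k(\delta_k)=1$. By the hook-content formula, the number of $k$-cells is therefore
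\[
\sum_{\lambda\subseteq\delta_k}\beta_k(\lambda)\prod_{(i,j)\in\lambda}\frac{n+j-i}{\mathrm{hook}_\lambda(i,j)}.
\]
The only term of highest degree in~$n$ is that of~$\delta_k$. Its degree is $k(k+1)/2$, and the hook lengths in the rows of~$\delta_k$ have products $(2k-1)!!,\ldots,3!!,1!!$.
\end{proof}

\subsection{Trivial coefficients}
\label{SS:Torus}

Our lower bounds come from homology with coefficients on which the letters act by zero. Much less is detected when they act by the identity. Lebed~\cite{Lebed16} found an exterior algebra on $n$ generators inside the cohomology of~$\P_n$ with trivial coefficients in a field, and conjectured that it is the whole cohomology. This follows from the next statement.

\begin{proposition}
The classifying space of~$\P_n$ is homotopy equivalent to the torus~$(S^1)^n$.
\end{proposition}

\begin{proof}
Let $\mathcal E$ be the category whose objects are the elements of~$\Z^n$, with one morphism $U:\mu\to\mu+\wt(U)$ for each $\mu\in\Z^n$ and each $U\in\P_n$, where $\wt$ denotes the weight. The group $\Z^n$ acts freely on the nerve of~$\mathcal E$ by translation, and the quotient is the nerve of~$\P_n$. So it suffices to prove that $\mathcal E$ is contractible.

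For $j\geq0$, let $\mathcal E_j$ be the following subcategory. Its objects are the $\mu$ such that $j\delta_n-\mu$ is a partition. Its morphisms are the $U:\mu\to\mu'$ such that
\[
U\,Y_{j\delta_n-\mu'}=Y_{j\delta_n-\mu}.
\]
The object $j\delta_n$ is terminal in~$\mathcal E_j$, so $\mathcal E_j$ is contractible. Multiplying on the right by $Y_{\delta_n}$ shows that $\mathcal E_j\subseteq\mathcal E_{j+1}$.

Let $U:\mu\to\mu'$ be any morphism of~$\mathcal E$. For large~$j$, the vector $\lambda=j\delta_n-\mu'$ is a partition whose consecutive parts differ by at least~$|U|$. Then $\widehat U\,\widehat{Y_\lambda}$ is a Yamanouchi word, so that $U$ belongs to~$\mathcal E_j$ by~\ref{SS:Yam}. Thus the classifying space of $\mathcal E$ is an increasing union of contractible subcomplexes, and it is contractible.
\end{proof}

\end{document}
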